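\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=1.25in,vmargin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\define}[1]{\textbf{\boldmath #1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\degg}{\mathsf{deg}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\tsum}{\textstyle\sum}
\newcommand{\tprod}{\textstyle\prod}

\title{Localization of homotopy groups beyond nilpotent types}
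\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how localization away from a set of numbers, defined in homotopy type
theory by self maps of the circle, acts on homotopy groups in the presence of a
fundamental group. Our main result concerns a map with simply connected fiber
over an arbitrary connected base: the homotopy groups of the fiber are localized
in every pullback of the map if and only if the monodromy satisfies a
quasi-unipotence condition that we call tameness. The proof is constructive and
the set of numbers is arbitrary. It follows that a type with nilpotent
fundamental group has all of its homotopy groups localized as soon as each loop
acts tamely. This extends the known theorems for simply connected and for
nilpotent types. Classically, we show that the condition is also necessary when
the nilpotent group is finitely generated, and that without finite generation no
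condition on the homotopy groups and the action is both necessary and sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Localization at a set of primes is useful largely because its effect on homotopy
groups can be predicted. Let $S$ be a set of positive integers and let $L$ be
localization at the degree $k$ maps $\degg(k):\Sph^1\to\Sph^1$ for $k\in S$.
Christensen, Opie, Rijke and Scoccola proved in homotopy type theory that, if $X$
is pointed and simply connected and $S$ is given by a family indexed by $\N$,
then $X\to LX$ localizes all homotopy groups away from $S$
\cite[Theorem~4.25]{CORS}. Scoccola extended their theorem to nilpotent types
\cite[Theorem~4.19]{Sco}. Here we find the condition on the action of the
fundamental group that governs such theorems.

Write $M_S=M\otimes\Z[1/S]$. We call an automorphism $g$ of $M_S$ \define{tame}
if, for every $k>1$ in $S$, each element is annihilated by $(g^r-1)^e$ for some
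$e\ge1$ and some $r\geq 1$ prime to $k$. One consequence of our results
(Corollary~\ref{cor:nilpotent} and Theorem~\ref{thm:fg}) is the following.

\begin{thm*}
Let $X$ be a pointed, connected type with nilpotent fundamental group. If every
element of $\pi_1(X)$ acts tamely on $\pi_n(X)_S$ for all $n\ge2$, then $X\to LX$
localizes all homotopy groups away from $S$. Assuming the axiom of choice, the
converse holds when $\pi_1(X)$ is finitely generated.
\end{thm*}

Nilpotent types satisfy the hypothesis with $r=1$. A non-nilpotent example is the
mapping torus of a reflection of $\Sph^2$, which satisfies it exactly when all
members of $S$ are odd.

The main theorem makes no assumption on the fundamental group. Call a module over
a group $G$ \define{tame} if the action extends to the localized group $G_S$ with
every element acting tamely. Theorem~\ref{thm:main} says:

\begin{thm*}
Let $f:X\to Y$ be a pointed map with connected base and simply connected fiber
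$F$. The following are equivalent:
\begin{enumerate}
\item For each $n\geq 2$, the $\pi_1(Y)$-module $\pi_n(F)_S$ is tame.
\item For every pullback $f'$ of $f$ to a pointed, connected base, the map from
$F$ to the fiber of $Lf'$ localizes all homotopy groups away from $S$.
\end{enumerate}
\end{thm*}

The theorem of \cite{CORS} is the case in which $Y$ is a point. Both directions
are proved without excluded middle, choice or Whitehead's principle, so they can
be interpreted in any $\infty$-topos \cite{Shu}. The set $S$ need be neither
decidable nor enumerable. For ordinary spaces, (2) says that $L$ preserves the
fiber sequence of $f$ and of all its pullbacks.

For spaces, the nilpotent theory goes back to \cite{BK,HMR}. The functor $L$ on
non-nilpotent spaces was studied by Casacuberta and Peschke \cite{CP}. We take
from them the notion of a local module, its relation to local spaces, and the
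idea of testing against twisted coefficients. Dror Farjoun and Scherer \cite{FS}
showed that nullifications are the only localizations for which preservation of
a fiber sequence always passes to its pullbacks. Our theorem identifies, for $L$,
the fiber sequences with simply connected fiber for which it does. To our
knowledge, the two characterizations above are new for spaces as well.

\medskip

The proof is organized as follows. In Section~\ref{sec:families} we replace local
types by local families, and introduce the sharp families, along which the
resulting equivalences can be pulled back. We also compute the localization of an
Eilenberg--Mac Lane space for arbitrary $S$. The telescope used for this in
\cite{CORS} needs an enumeration of $S$, and we avoid it by means of closed
modalities. Section~\ref{sec:tame} contains the algebra of tame actions.

In Section~\ref{sec:main} we show that bundles of Eilenberg--Mac Lane spaces with
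tame monodromy are sharp. This lets us localize a relative Postnikov tower one
stage at a time, and proves that tameness is sufficient. For necessity we pull
back to wedges of circles, obtain an extension property for derivations, and
convert it into tameness with a power series argument.

Section~\ref{sec:classical} is the only one that uses classical logic. There we
remove the pullbacks from the criterion when the fundamental group is finitely
generated and nilpotent. One would most like to have a criterion of this kind for
every $X$, and we show that none exists: two spaces with fundamental group
$\Z\times\Q$ and isomorphic homotopy modules can behave differently. We do not
characterize the groups $G$ for which $LK(G,1)$ is aspherical, and we do not know
a constructive proof of Theorem~\ref{thm:fg}.

\subsection{Notation and conventions}

We work in the type theory of \cite{HoTT}, with higher inductive types.
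Existence means mere existence, and paths are composed from left to right.

The local types for a family of degree maps depend only on the monoid that the
degrees generate. So we let $S$ be any multiplicative submonoid of the positive
integers. (We exclude $0$, since inverting it just gives set truncation.) We write
$\eta:X\to LX$ for the unit and $R=\Z[1/S]$. For a group $G$, we write $G\to G_S$
for the universal map to a uniquely $S$-divisible group, and $BG=K(G,1)$. We put
\[ \rho_k(t)=1+t+\dots+t^{k-1}. \]

We use the following results of \cite{CORS}. The first four hold for every $S$.
\begin{enumerate}
\item[(C1)] If a family $Z$ over $LX$ has local total space, then restriction
$\prod_y Z(y)\to\prod_xZ(\eta x)$ is an equivalence (Proposition~2.8).
\item[(C2)] $K(G,n)$ is local if and only if $G$ is uniquely $S$-divisible. The
functor $L$ preserves $n$-connected types, and $\pi_1(LX)=\pi_1(X)_S$ for $X$
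pointed and connected (Corollaries~4.5 and~4.14, Proposition~4.15).
\item[(C3)] For $X$ pointed and simply connected, $\Omega X\to\Omega LX$ is a
localization (Corollary~4.13).
\item[(C4)] Truncations of local types are local (Lemma~4.17). Thus $\|LX\|_n$ is
the reflection of $\|X\|_n$ into local $n$-types, and a map inducing an
equivalence on $n$-truncations still does so after applying $L$.
\item[(C5)] If $S$ is generated by one number, $M$ is abelian and $n\geq 1$, then
$K(M,n)\to K(M_S,n)$ is a localization (Theorem~4.22).
\end{enumerate}
On abelian groups, $K(-,n)$ takes short exact sequences to fiber sequences
\cite{BDR} and unions of increasing sequences to sequential colimits \cite{SDR}.

A \define{module over a type $B$} is a family of abelian groups over $B$. If $B$
is pointed and connected, this is the same as a $\pi_1(B)$-module. For example, a
family $Z$ of simply connected types has modules $\pi_nZ$. Given a module $M$ over
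$B$ and $n\ge1$, a \define{$K(M,n)$-bundle} is a family of the form
$b\mapsto(\kappa(b)=\ast)$, where $\kappa:\prod_bK(M_b,n+1)$. By
\cite[Section~2.2]{Sco}, every family of types merely equivalent to the $n$-th
Eilenberg--Mac Lane space of an abelian group has this form, with $M$ given by the
$n$-th homotopy groups of the fibers. We identify a map with its family of fibers.

\section{Local families and sharp families}\label{sec:families}

This section develops the formal tools. Its last part removes the countability
assumption from the localization of Eilenberg--Mac Lane spaces.

\subsection{Local families and anodyne maps}

\begin{defn}
Let $Z$ be a family over $B$. Given $u:B'\to B$, we say that $Z$ is
\define{$u$-local} if $\prod_bZ(b)\to\prod_{b'}Z(ub')$ is an equivalence. We say
that $Z$ is \define{local} if $Z\circ\gamma$ is $\degg(k)$-local for all $k\in S$
and $\gamma:\Sph^1\to B$. The map $u$ is \define{anodyne} if every local family
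over $B$ is $u$-local.
\end{defn}

These are the two classes of the factorization system generated by the degree
maps; compare \cite{RSS}. Local families are stable under pullback. Testing on
constant families shows that anodyne maps are $L$-equivalences.

\begin{lem}\label{lem:anodyne}\
\begin{enumerate}
\item A family over a local type is local if and only if its total space is local.
\item The units $\eta$ and the maps $\degg(k)$, for $k\in S$, are anodyne.
\item Anodyne maps are closed under composition and sequential colimits of maps.
A fiberwise anodyne map induces an anodyne map of total spaces.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(\Sph^1\to\sum_bZ(b))\simeq\sum_{\gamma:\Sph^1\to B}\prod_tZ(\gamma t)$.
If $B$ is local, then precomposition with $\degg(k)$ is an equivalence on the base
of this sum. It is therefore an equivalence if and only if it is one on each
fiber, which proves (1). The claim about $\eta$ follows from (1) and (C1), and the
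claim about $\degg(k)$ holds by definition. For (3), use that local families pull
back, that sections over a sequential colimit form the limit of the types of
sections, and that sections over a sum form an iterated product.
\end{proof}

Following \cite{CP}, a module over a group $G$ is \define{local} if $\rho_k(g)$
acts invertibly for all $g\in G$ and $k\in S$. Taking $g=1$ shows that it is an
$R$-module. A module over a type is local if it is local over the fundamental
group at every point.

\begin{lem}\label{lem:localmodule}
Let $n\ge2$. If $Z$ is a local family of simply connected types, then $\pi_nZ$ is
a local module. If $A$ is a local module, then $K(A,n)$ is a local family.
\end{lem}

\begin{proof}
We may assume that the base is the circle. Let $Z$ be a family of simply connected
types over it, with fiber $Z_0$ and monodromy $g$. The sections of $Z$ and of
$Z\circ\degg(k)$ form the types $\sum_{z:Z_0}(gz=z)$ and $\sum_{z:Z_0}(g^kz=z)$.
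Restriction is the fiberwise map $p\mapsto g^{k-1}(p)\cdots g(p)\cdot p$. Since
$Z_0$ is connected, a section merely exists, and it makes $g$ a pointed map. Again
by connectedness, $Z$ is $\degg(k)$-local if and only if the map
\[ \Omega Z_0\longrightarrow\Omega Z_0,\qquad
\omega\longmapsto(\Omega g)^{k-1}(\omega)\cdots(\Omega g)(\omega)\cdot\omega \]
is an equivalence. This map induces $\rho_k(g)$ on homotopy groups. Both claims
follow, the second by Whitehead's theorem for truncated types.
\end{proof}

\subsection{Sharp families}

The next definition adapts Rezk's notion of a sharp map \cite{Rezk}. For a family
$E$ over $B$ and $u:B'\to B$, write $u_E:\sum_{b'}E(ub')\to\sum_bE(b)$ for the
pullback of $u$.

\begin{defn}
A family $E$ over $B$ is \define{sharp} if $\degg(k)_{E\circ\gamma}$ is anodyne
for all $k\in S$ and $\gamma:\Sph^1\to B$.
\end{defn}

\begin{lem}\label{lem:sharp}
If $E$ is sharp and $u$ is anodyne, then $u_E$ is anodyne. Sharp maps are closed
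under pullback and composition. A sequential colimit of sharp families over $B$ is
sharp.
\end{lem}

\begin{proof}
Let $Z$ be a local family over $\sum_bE(b)$ and put $Z'(b)=\prod_{x:E(b)}Z(b,x)$.
For any $c:C\to B$, the sections of $Z'\circ c$ are the sections of $Z\circ c_E$.
So sharpness of $E$ implies that $Z'$ is local. Then $Z'$ is $u$-local, which means
that $Z$ is $u_E$-local.

Closure under pullback is immediate. Closure under composition follows by pulling
back $\degg(k)$ in two steps and using the first claim. The last claim follows
from Lemma~\ref{lem:anodyne}(3), since a sum of fiberwise colimits is the colimit
of the sums.
\end{proof}

\subsection{Localization of Eilenberg--Mac Lane spaces}

Call a type \define{acyclic} if its localization is contractible. By
Lemma~\ref{lem:anodyne}, a map with acyclic fibers is anodyne.

\begin{lem}\label{lem:torsion}
If each element of an abelian group $T$ is annihilated by a member of $S$, then
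$K(T,n)$ is acyclic for $n\ge1$.
\end{lem}

\begin{proof}
The groups $T$ for which $K(T,n)$ is acyclic are closed under extensions and under
unions of increasing sequences. For $j\ge1$, consider the subgroup
\[ T^{(j)}=\{x\in T\mid x=0\text{, or }j\in S\text{ and }jx=0\}. \]
The subgroups $T^{(1)}+\dots+T^{(j)}$ exhaust $T$, so it suffices to treat a
quotient $Q$ of some $T^{(j)}$. Let $\Phi$ be the proposition $j\in S$. Then $\Phi$
implies $jQ=0$, and for every $x\in Q$ we have $\Phi\vee(x=0)$.

Put $K=K(Q,n)$. If $\Phi$ holds, then $K$ is acyclic, by (C5) for the number $j$.
Hence the projection $\Phi\times K\to\Phi$ is an $L$-equivalence. So is its pushout
$K\to\Phi*K$, where $*$ denotes the join.

It remains to prove that $\Phi*K$ is contractible, which we do for all $n\ge0$ by
induction. The closed modality $\Phi*(-)$ is left exact \cite[Section~3]{RSS}, so
the identity type between the images of $x,y:K$ in $\Phi*K$ is $\Phi*(x=y)$. By the
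induction principle of the modality, it is enough to give an element of
$\Phi*(x=\ast)$ for each $x:K$. For $n=0$, this type is $\Phi\vee(x=0)$. For $n>0$
it is contractible by induction, since $x=\ast$ is merely equivalent to $K(Q,n-1)$.
\end{proof}

\begin{prop}\label{prop:EM}
For every abelian group $M$ and $n\ge1$, the map $K(M,n)\to K(M_S,n)$ is a
localization.
\end{prop}

\begin{proof}
The target is local by (C2). Let $T$ and $T'$ be the kernel and cokernel of
$M\to M_S$. For $n\ge2$, the maps $K(M,n)\to K(M/T,n)\to K(M_S,n)$ have fibers
$K(T,n)$ and $K(T',n-1)$. These are acyclic by Lemma~\ref{lem:torsion}, so both
maps are anodyne. The case $n=1$ follows from the case $n=2$ and (C3).
\end{proof}

\section{Tame actions}\label{sec:tame}

Throughout this section, $M$ is an $R$-module. We first study a single tame
automorphism, and then give criteria for a group action to be tame.

\subsection{Tame automorphisms}

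\begin{defn}
An automorphism $g$ of $M$ is \define{tame} if, for every $k>1$ in $S$ and every
$m\in M$, there exist $r,e\ge1$ with $r$ prime to $k$ and $(g^r-1)^em=0$.
\end{defn}

For $r$ prime to $k$, consider the ring $\mathcal O=\Z[1/k][t]/(t^r-1)^e$. The
element $\rho_k(t)$ is a unit of $\mathcal O$. Indeed, $t^r-1$ is nilpotent, and
modulo $t^r-1$ and $\rho_k(t)$ we have $t^r=t^k=1$, hence $t=1$ and $k=0$.

The endomorphism $t\mapsto t^k$ of $\mathcal O$ is bijective modulo $t^r-1$, and it
multiplies $t^r-1$ by the unit $\rho_k(t^r)$. It is therefore bijective on each
quotient of the $(t^r-1)$-adic filtration, and so is an automorphism. Let
$p=p_{k,r,e}$ be the preimage of $t$. In $\mathcal O$ we have
\begin{equation}\label{eq:p}
p(t^k)=t,\qquad p(t)^k=t,\qquad (p(t)^r-1)^e=0 .
\end{equation}
These elements are compatible with replacing $r$ by a multiple and increasing $e$.
Modulo $t^r-1$, the element $p$ is a power of $t$.

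\begin{lem}\label{lem:tame}
Let $g$ be an automorphism of $M$ and let $k\in S$.
\begin{enumerate}
\item If $g$ is tame, then $\rho_k(g)$ is invertible.
\item Suppose that $M$ is a local $\langle g\rangle$-module. If $(g^r-1)^em=0$, then
the same holds with $r$ replaced by its largest divisor prime to $k$. In
particular, if a positive power of $g$ is tame, then so is $g$.
\item If $g$ is tame, then it has a unique tame $k$-th root. For $r$ prime to $k$,
this root is $p_{k,r,e}(g)$ on $\ker(g^r-1)^e$.
\item If $g$ is tame and $A$ is a local module over an infinite cyclic group with
generator $g$, then $\rho_k(g)$ is injective on $\Hom(M,A)$.
\end{enumerate}
\end{lem}

Here, and below, a group acts on $\Hom(M,A)$ by $(g\phi)(m)=g\phi(g^{-1}m)$.

\begin{proof}
We may assume that $k>1$. If $g$ is tame, then $M$ is the directed union of the
$\mathcal O$-modules $\ker(g^r-1)^e$ with $r$ prime to $k$. This gives (1).

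For (2), let $r'$ be the divisor in question. For large $j$, the polynomial
$t^r-1$ divides $t^{r'k^j}-1=\rho_{k^j}(t^{r'})(t^{r'}-1)$, and
$\rho_{k^j}(g^{r'})$ is invertible.

For (3), the maps $p(g)$ glue to a $k$-th root of $g$ by \eqref{eq:p}. This root
satisfies the tameness condition for $l\in S$, because we can choose $r$ prime to
$kl$. If $h$ is any tame root and $m\in M$, choose $r$ prime to $k$ and $e$ with
$(h^r-1)^em=0$. Then $(g^r-1)^em=0$ and $hm=p(h^k)m=p(g)m$.

For (4), suppose that $\rho_k(g)\phi=0$. Then $g^k\phi=\phi$, that is, $\phi$
commutes with $g^k$. Let $(g^r-1)^em=0$ with $r$ prime to $k$. Then $\phi(m)$ is
annihilated by $(g^{kr}-1)^e$, and hence by $(g^r-1)^e$, by (2). Therefore
\[ \phi(gm)=\phi(p(g^k)m)=p(g^k)\phi(m)=g\phi(m). \]
So $g\phi=\phi$. It follows that $k\phi=0$, and thus $\phi=0$.
\end{proof}

\subsection{Tame modules}

\begin{defn}
An action of a group $G$ on $M$ makes $M$ a \define{tame $G$-module} if it extends
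to an action of $G_S$ by tame automorphisms.
\end{defn}

Tameness is preserved by restriction along any homomorphism $H\to G$. Call a
subgroup of $\Aut(M)$ a \define{tame group} if it consists of tame automorphisms
and is closed under tame $k$-th roots for $k\in S$. A tame group is uniquely
$S$-divisible by Lemma~\ref{lem:tame}(3). So $M$ is a tame $G$-module as soon as the
image of $G$ lies in a tame group.

\begin{prop}\label{prop:criteria}
Each of the following conditions implies that $M$ is a tame $G$-module.
\begin{enumerate}
\item $G$ is locally nilpotent and each of its elements acts tamely.
\item For every finitely generated $H\le G$, each element of $M$ is annihilated by
a power of the augmentation ideal $I_H$.
\item Each element of $G$ acts with finite order prime to all members of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (3), the image of $G$ is itself a tame group.

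For $H\le G$ finitely generated and $k\in S$, define an \emph{$(H,k)$-flag} to be a
chain $M_0\supseteq\dots\supseteq M_e=0$ of $H$-invariant $\Z[1/k]$-submodules of
$M$ such that, for some $r$ prime to $k$, all $h^r$ with $h\in H$ act trivially on
the quotients $M_i/M_{i+1}$. We claim that in cases (1) and (2), for $k>1$, each
$m\in M$ lies in the top term of an $(H,k)$-flag.

In case (2), take $M_i=\{x\mid I_H^{e-i}x=0\}$ for large $e$.

In case (1), list as $h_1,\dots,h_d$ the left-normed commutators in the generators
of $H$, in order of weight, up to the nilpotency class. The subgroups
$H_j=\langle h_j,\dots,h_d\rangle$ are normal, with $[H,H_j]\subseteq H_{j+1}$ and
$H_{d+1}=1$. Every element of $H$ has the form $h_1^{a_1}\cdots h_d^{a_d}$. Since
each $h_j$ is tame, the $\Z[1/k][H]$-submodule $M_0$ generated by $m$ is finitely
generated over $\Z[1/k]$. So there are $r$ prime to $k$ and $e$ with
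$(h_j^r-1)^eM_0=0$ for all $j$.

By descending induction on $j$, we find a finite invariant filtration of $M_0$ on
whose quotients $H_j$ acts with exponent dividing a power of $r$. Let $V$ be one of
the quotients for $j+1$, on which $H_{j+1}$ has exponent dividing $r^a$. We compute
in the image of $H$ in $\Aut(V)$. If $[u,H]\subseteq H_i$ with $i>j$, then
$[u^{r^a},x]\equiv[u,x]^{r^a}=1$ modulo $H_{i+1}$ for all $x$, so
$[u^{r^a},H]\subseteq H_{i+1}$. Starting with $u=h_j$ and iterating, we see that
$z=h_j^{r^b}$ is central for some $b\ge1$. The submodules $(z-1)^iV$ form a finite
invariant filtration, and on its quotients $H_j$ has exponent dividing $r^{a+b}$.
The case $j=1$ proves the claim.

Now let $\Theta(H,k)$ be the group of automorphisms $u$ of $M$ such that, for every
$(H,k)$-flag, $u$ maps each term onto itself and acts on the quotients as some one
element of $H$ does. These groups increase when $H$ is enlarged and $k$ is replaced
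by a multiple. So their union $\Theta$ is a group, and it contains the image of $G$.

Let $u\in\Theta(H,k)$ and let $l>1$ be in $S$. The top term of an $(H,kl)$-flag is
annihilated by $(u^r-1)^e$, with $r$ prime to $l$. By the claim, $u$ is tame. On
such a flag, the tame $l$-th root of $u$ is $p_{l,r,e}(u)$. It preserves each term,
maps it onto itself because $u$ does, and acts on the quotients as a power of $u$.
So this root lies in $\Theta(H,kl)$, and $\Theta$ is a tame group.
\end{proof}

\section{Localization of homotopy groups}\label{sec:main}

We now prove the main theorem. We treat a single Postnikov stage first, then
sufficiency, and then necessity.

\subsection{Bundles of Eilenberg--Mac Lane spaces}

\begin{prop}\label{prop:sharpEM}
Let $M$ be a family of $R$-modules over $B$ on which every loop acts tamely. Then
every $K(M,n)$-bundle, for $n\ge1$, is sharp.
\end{prop}

\begin{proof}
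Fix $k>1$ in $S$. It suffices to prove sharpness with respect to the monoid
generated by $k$, since a map that is anodyne for this monoid is anodyne for $S$.
Sharpness is tested over the circle. There, the sections of $K(M,n+1)$ form a
connected type, so every $K(M,n)$-bundle is merely equivalent to the family
$K(M,n)$. We proceed in three steps.

\emph{Step 1: any base, with $\gamma^r$ acting trivially for every loop $\gamma$
and a fixed $r$ prime to $k$.} Pull back to the circle. The family $K(M,n)$ then has
the form $E\circ q$, where $q:\Sph^1\to B(\Z/r)$ is the standard map. For $l$ a
power of $k$, the map $\degg(l)_{E\circ q}$ is the sum over $c:B(\Z/r)$ of the maps
\[ E(c)\times\fib_{q\circ\degg(l)}(c)\longrightarrow E(c)\times\fib_q(c). \]
As $l$ is prime to $r$, both fibers are the connected $r$-fold cover of the circle,
and the map between them is merely equivalent to $\degg(l)$. So the total map is
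anodyne, by Lemma~\ref{lem:anodyne}.

\emph{Step 2: the circle, with monodromy $g$ satisfying $(g^r-1)^e=0$ for some $r$
prime to $k$.} Put $M_i=(g^r-1)^iM$. The fiber sequences
\[ K(M/M_{i+1},n)\longrightarrow K(M/M_i,n)\longrightarrow K(M_i/M_{i+1},n+1) \]
over the circle factor the projection $\sum_tK(M_t,n)\to\Sph^1$ as a finite
composite of $K(M_i/M_{i+1},n)$-bundles. Each of these is sharp by Step 1, so the
composite is sharp by Lemma~\ref{lem:sharp}.

\emph{Step 3: the circle, with tame monodromy $g$.} Let $r_j$ be the product of the
positive integers up to $j$ that are prime to $k$. The increasing submodules
$\ker(g^{r_j}-1)^j$ exhaust $M$. So $K(M,n)$ is a sequential colimit of families
covered by Step 2, and Lemma~\ref{lem:sharp} applies.
\end{proof}

\begin{prop}\label{prop:stage}
Let $E$ be a $K(M,n)$-bundle over $B$, with $n\ge1$. Suppose that
$M_S\cong M'\circ\eta$, where $M'$ is a family of $R$-modules over $LB$ on which
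every loop acts tamely. Then $L(\sum_bE(b))\to LB$ is a $K(M',n)$-bundle $E'$, and
each comparison map $E(b)\to E'(\eta b)$ is a localization.
\end{prop}

\begin{proof}
The module $M'$ is local by Lemma~\ref{lem:tame}(1), so $K(M',n+1)$ is a local
family by Lemma~\ref{lem:localmodule}. Let $\kappa$ be the section defining $E$. Its
image in $K(M_S,n+1)$ extends along the anodyne map $\eta$ to a section $\kappa'$ of
$K(M',n+1)$. Put $E'(y)=(\kappa'(y)=\ast)$.

The type $\sum_yE'(y)$ is the pullback of two maps $LB\to\sum_yK(M'_y,n+1)$. It is
therefore local, by Lemma~\ref{lem:anodyne}(1). Consider
\[ \tsum_{b:B}E(b)\longrightarrow\tsum_{b:B}E'(\eta b)\longrightarrow
\tsum_{y:LB}E'(y). \]
The first map is fiberwise a localization by Proposition~\ref{prop:EM}, so it is
anodyne. The second is $\eta_{E'}$, which is anodyne by
Proposition~\ref{prop:sharpEM} and Lemma~\ref{lem:sharp}. Hence the composite is a
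localization.
\end{proof}

\subsection{Sufficiency of tameness}

For the rest of this section, $f:X\to Y$ is a pointed map with connected base and
simply connected fiber $F$. We write $F_y$ for the fiber over $y$, and put
$X_n=\sum_y\|F_y\|_n$. Thus $X_1=Y$.

\begin{defn}
We say that \define{$L$ localizes the homotopy groups of $f$} if the fiber $F^L$ of
$Lf$ is simply connected and $F\to F^L$ induces isomorphisms
$\pi_n(F)_S\cong\pi_n(F^L)$ for $n\ge2$.
\end{defn}

\begin{thm}\label{thm:sufficient}
If $\pi_n(F)_S$ is a tame $\pi_1(Y)$-module for every $n\ge2$, then $L$ localizes
the homotopy groups of $f$. If moreover $F$ is $n$-truncated, then so is $F^L$.
\end{thm}

\begin{proof}
For $n\ge2$, the map $X_n\to X_{n-1}$ is a $K(\pi_nF,n)$-bundle whose coefficients
are pulled back from $Y$. By tameness and (C2), $\pi_n(F)_S$ extends to a module
over $LY$ on which every loop acts tamely. We pull this module back to $LX_{n-1}$
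and apply Proposition~\ref{prop:stage}. It shows that the fiber of
$LX_n\to LX_{n-1}$ is the localization $K(\pi_n(F)_S,n)$ of the fiber of
$X_n\to X_{n-1}$. By induction and the long exact sequence, the fiber of
$LX_n\to LY$ is a simply connected $n$-type whose homotopy groups are the
localizations of those of $\|F\|_n$. This proves the theorem when $F$ is truncated.

In general, $X\to X_n$ is an equivalence on $n$-truncations. By (C4), so is
$LX\to LX_n$, which is therefore $(n-1)$-connected. The induced map between the
fibers over $LY$ is then $(n-1)$-connected as well, and so it is an isomorphism on
$\pi_j$ for $j<n$. Since $n$ is arbitrary, we are done.
\end{proof}

Applying this to the $1$-truncation of a type gives the absolute statements.

\begin{cor}\label{cor:absolute}
Let $X$ be pointed and connected, let $G=\pi_1(X)$, and suppose that $\pi_n(X)_S$
is a tame $G$-module for every $n\ge2$. Then there is an exact sequence
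\[ \cdots\to\pi_{n+1}(LBG)\to\pi_n(X)_S\to\pi_n(LX)\to\pi_n(LBG)\to\cdots\to
\pi_2(LBG)\to0 . \]
In particular, $X\to LX$ localizes all homotopy groups if and only if
$\pi_n(LBG)=0$ for all $n\ge2$. \qed
\end{cor}

\begin{cor}\label{cor:nilpotent}
Let $G$ be nilpotent. Then $LBG\simeq BG_S$, and $G_S$ has a central series whose
factors are the localizations of the factors of a given central series of $G$. If
$X$ is pointed and connected with fundamental group $G$, and every element of $G$
acts tamely on $\pi_n(X)_S$ for all $n\geq 2$, then $X\to LX$ localizes all homotopy
groups.
\end{cor}

\begin{proof}
For a central subgroup $C$, the map $BG\to B(G/C)$ is a $K(C,1)$-bundle with
constant coefficients. By Proposition~\ref{prop:stage}, $LBG\to LB(G/C)$ is a
$K(C_S,1)$-bundle with constant coefficients. The first statement follows by
induction on the length of the series. The second follows from it,
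Proposition~\ref{prop:criteria}(1) and Corollary~\ref{cor:absolute}.
\end{proof}

\subsection{Necessity of tameness}

For a $G$-module $D$, let $\Der(G,D)$ be the set of maps $\delta:G\to D$ satisfying
$\delta(gh)=\delta(g)+g\delta(h)$. The next proposition extracts the algebraic
information that we need.

\begin{prop}\label{prop:der}
Suppose that $L$ localizes the homotopy groups of $f$. Let $G=\pi_1(Y)$, let
$n\geq 2$, and suppose that $\pi_j(F)_S$ is a tame $G$-module for $2\le j<n$. Then
the action of $G$ on $M=\pi_n(F)_S$ extends to $G_S$, making $M$ a local module,
in such a way that restriction
\[ \Der(G_S,\Hom(M,A))\longrightarrow\Der(G,\Hom(M,A)) \]
is bijective for every local $G_S$-module $A$.
\end{prop}

\begin{proof}
Let $P_y$ and $P'_y$ be the fibers of $LX$ and $LX_{n-1}$ over $y:LY$. The family
$P$ is local by Lemma~\ref{lem:anodyne}(1). So $M\cong\pi_nP$ is a local
$G_S$-module, by Lemma~\ref{lem:localmodule}. By Theorem~\ref{thm:sufficient} for
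$X_{n-1}\to Y$ and the truncated Whitehead theorem, $P_y\to P'_y$ is the
$(n-1)$-truncation.

Put $K_y=K(A_y,n+2)$. This is a local family of local $(n+2)$-types. Consider
\[ \tprod_{y:LY}(P_y\to K_y)\longrightarrow\tprod_{y:Y}(P_{\eta y}\to K_{\eta y})
\longrightarrow\tprod_{y:Y}(F_y\to K_{\eta y}). \]
The composite is an equivalence because $X\to LX$ is anodyne. By
Theorem~\ref{thm:sufficient} over a point, $LF_y\to P_{\eta y}$ is an isomorphism on
homotopy groups, and hence an equivalence on $(n+2)$-truncations. So the second map
is an equivalence, and therefore so is the first. In other words, the family
$y\mapsto(P_y\to K_y)$ is $\eta$-local. The same argument applies to $P'$. Hence the
family of pointed types
\[ Q_y=\fib\big((P'_y\to K_y)\longrightarrow(P_y\to K_y)\big), \]
where the fiber is taken over the constant map at $\ast$, is $\eta$-local.

We compute $\Omega Q_y$. Write $P_{y,x}$ for the fiber of $P_y$ over $x:P'_y$. It is
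$(n-1)$-connected, with $n$-th homotopy group $M_y$. We have
\[ \Omega Q_y\simeq\tprod_{x:P'_y}\tsum_{z:K(A_y,n+1)}\big(P_{y,x}\to(z=\ast)\big). \]
Applying $\pi_n$ maps the inner sum to $\Hom(M_y,A_y)$. This map is an equivalence,
since after choosing a point of $P_{y,x}$ the sum becomes the type of pointed maps
$P_{y,x}\to K(A_y,n)$. As $P'_y$ is connected, we get
$\Omega Q_y\simeq\Hom(M_y,A_y)$ as families over $LY$. Loops are composed
pointwise, so composition corresponds to addition.

Thus the base components of $Q$ form the family $K(D,1)$, where $D=\Hom(M,A)$.
Because $Q$ is $\eta$-local, restriction is an equivalence between the sections over
$LY$ and over $Y$ that preserve the base point. Such sections land in the base
components, as $LY$ and $Y$ are connected. Finally, over a pointed, connected type
with fundamental group $H$, the pointed sections of $K(D,1)$ correspond naturally to
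splittings of $D\rtimes H\to H$, that is, to elements of $\Der(H,D)$.
\end{proof}

We will apply this to one particular module $A$. Given an $R$-module $M$, let
$M[s^R]$ consist of the finite sums $\sum_qm_qs^q$ with $q\in R$ and $m_q\in M$. Let
$A(M)$ be obtained from it by inverting $\rho_l(s^q)$ for all $l\in S$ and $q\in R$.
This is a local module over the additive group $R$, with $q$ acting by $s^q$.

\begin{lem}\label{lem:series}
Let $k>1$ be in $S$, and let $t$ be an automorphism of $M$ with $\rho_k(t)$
invertible. Suppose that there is a homomorphism $\psi:M\to A(M)$ such that
\begin{equation}\label{eq:psi}
\sum_{i=0}^{k-1}s^i\,\psi(t^{-i}m)=m\qquad\text{for all }m\in M.
\end{equation}
Then each element of $M$ is annihilated by $(t^r-1)^e$ for some $r,e\ge1$.
\end{lem}

\begin{proof}
For $q\in R$, the binomial coefficients $\binom qj$ lie in $R$. So
$s^q\mapsto(1+x)^q$ defines a map $M[s^R]\to M[[x]]$. It is injective: up to a power
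of $s$, each element is a polynomial in $s^{1/l}-1$ for some $l\in S$, and
$(1+x)^{1/l}-1=x/l+\cdots$. Each $\rho_l(s^q)$ becomes a unit, so we may regard
$A(M)$ as a submodule of $M[[x]]$.

Let $t$ act on coefficients and put $U=\rho_k(st^{-1})$. Its constant term
$\rho_k(t^{-1})$ is invertible, so $U$ is invertible on $M[[x]]$, and
$m\mapsto U^{-1}m$ solves \eqref{eq:psi}. If two solutions with values in $M[[x]]$
agree modulo $x^j$, then the coefficient $\epsilon:M\to M$ of $x^j$ in their
difference satisfies $\epsilon\circ\rho_k(t^{-1})=0$, and so vanishes. Hence the
solution is unique, and $U^{-1}m=\psi(m)$ lies in $A(M)$.

For $q\ne0$, the element $\rho_l(s^q)$ divides $s^r-1$ for some $r\geq 1$, while
$\rho_l(s^0)=l$ is invertible on $M$. Clearing denominators, we get
$(s^r-1)^em\in U\cdot M[s^R]$ for some $r$ and $e$. We may take $r$ divisible by $k$.
Then $U$ divides $s^r-t^r$, so
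\[ (t^r-1)^em=U\xi\qquad\text{for some }\xi\in M[s^R]. \]
The left side is a constant, and $U$ is a polynomial in $s$ of degree $k-1>0$ whose
top and bottom coefficients are invertible. Comparing coefficients from the top
down shows that $\xi$ vanishes in degrees greater than $1-k$. Comparing from the
bottom up shows that it vanishes in negative degrees. So $\xi=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $f:X\to Y$ be a pointed map with connected base and simply connected fiber $F$.
The following are equivalent:
\begin{enumerate}
\item $\pi_n(F)_S$ is a tame $\pi_1(Y)$-module for every $n\ge2$.
\item $L$ localizes the homotopy groups of the pullback of $f$ along every pointed
map $Y'\to Y$ with $Y'$ connected.
\item The same holds whenever $Y'$ is a finite wedge of circles.
\end{enumerate}
\end{thm}

\begin{proof}
Since tameness is preserved by restriction, (1) implies (2) by
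Theorem~\ref{thm:sufficient}. Clearly (2) implies (3).

Assume (3) and put $G=\pi_1(Y)$. We show by induction on $n$ that $M=\pi_n(F)_S$ is
a tame $G$-module. Call a tuple $(g_1,\dots,g_d)$ of automorphisms of $M$
\emph{admissible} if there exist a uniquely $S$-divisible group $\Psi$, elements
$y_1,\dots,y_d\in\Psi$, and a local $\Psi$-module structure on $M$ in which $y_i$
acts by $g_i$, such that evaluation at the $y_i$ gives
\begin{enumerate}
\item[(a)] a bijection $\Hom(\Psi,H)\to H^d$ for every uniquely $S$-divisible group
$H$, and
\item[(b)] a surjection $\Der(\Psi,\Hom(M,A))\to\Hom(M,A)^d$ for every local
$\Psi$-module $A$.
\end{enumerate}

\emph{Tuples in the image of $G$ are admissible.} Represent the tuple by a map
$W\to Y$ from a wedge of $d$ circles, and put $\Psi=\pi_1(W)_S$. The group $\pi_1(W)$
is free, so homomorphisms and derivations on it may be prescribed freely on the
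generators. This gives (a). By (3) and the induction hypothesis,
Proposition~\ref{prop:der} applies to the pullback of $f$ to $W$. It gives the
module structure and (b).

\emph{Entries of admissible tuples are tame.} By symmetry, consider $g_1$. Let $k>1$
be in $S$, let $v\in\Psi$ satisfy $v^k=y_1$, and let $t$ be the automorphism by which
$v$ acts on $M$. By (a), there is a homomorphism $\chi:\Psi\to R$ with $\chi(y_1)=k$,
and so $\chi(v)=1$. It makes $A(M)$ a local $\Psi$-module. By (b), there is a
derivation $\delta$ such that $\delta(y_1)$ is the inclusion $M\to A(M)$. Now
$\delta(y_1)=\rho_k(v)\delta(v)$, which is \eqref{eq:psi} for $\psi=\delta(v)$. By
Lemma~\ref{lem:series}, each element of $M$ is annihilated by some $(t^r-1)^e$, and
hence by $(g_1^r-1)^e$. By Lemma~\ref{lem:tame}(2), we can take $r$ prime to $k$.

\emph{Admissibility is preserved by the following moves:} permuting the entries, and
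replacing $g_1$ by $g_1^{-1}$, by $g_1g_2$, or by its tame $k$-th root for $k\in S$.
For the first three, make the same change to the $y_i$ and use
\[ \delta(y_1^{-1})=-y_1^{-1}\delta(y_1),\qquad
\delta(y_1y_2)=\delta(y_1)+y_1\delta(y_2). \]
For the last, replace $y_1$ by its $k$-th root $v$. Then (a) still holds. By
Lemma~\ref{lem:tame}(2), $v$ acts tamely, so it acts by the tame root of $g_1$. Given
$\phi_1,\dots,\phi_d\in\Hom(M,A)$, choose $\delta$ with
$\delta(y_1)=\rho_k(v)\phi_1$ and $\delta(y_i)=\phi_i$ for $i>1$. Then
$\rho_k(v)\delta(v)=\rho_k(v)\phi_1$, so $\delta(v)=\phi_1$ by
Lemma~\ref{lem:tame}(4). Thus (b) holds as well.

Finally, consider the tuples obtained from tuples in the image of $G$ by finitely
many moves, and let $\Theta$ be the set of their entries. These tuples are
admissible, so all elements of $\Theta$ are tame. They are also closed under
concatenation, since a move on part of a tuple can be performed on the whole tuple.
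So $\Theta$ is closed under products, as well as under inverses and tame roots. It
is therefore a tame group containing the image of $G$.
\end{proof}

\begin{rmk}
When $Y=\Sph^1$, no pullbacks are needed. If $L$ localizes the homotopy groups of
$f$, then the argument above shows that the generator acts tamely on $M$, and
Proposition~\ref{prop:criteria}(1) continues the induction. Hence, constructively,
a pointed, connected type with fundamental group $\Z$ has all of its homotopy groups
localized if and only if the generator acts tamely on each $\pi_n(X)_S$.
\end{rmk}

\section{The criterion for a single type}\label{sec:classical}

In this section we assume the axiom of choice, and hence excluded middle. We ask
when tameness is forced by the behavior of $L$ on $X$ alone.

\subsection{Finitely generated nilpotent fundamental groups}

We recall some standard facts about a nilpotent group $\Gamma$ of finite Hirsch
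length; see \cite[Section~2.3]{LR} for isolators. A subgroup is \define{isolated} if
it contains every element that has a positive power in it. The elements with a
positive power in a given subgroup form an isolated subgroup. Normalizers of
isolated subgroups are isolated. Every subgroup is subnormal, so a proper subgroup
is properly contained in its normalizer. Consequently, a proper inclusion of
isolated subgroups increases the Hirsch length.

\begin{lem}\label{lem:ore}
Let $\Gamma$ be nilpotent and uniquely $S$-divisible. Let $W$ be a $\Gamma$-module on
which $\rho_k(w)$ is injective for all $k\in S$ and $w\in\Gamma$. Then $W$ embeds in
a local module that is injective over the group ring of every subgroup of $\Gamma$.
\end{lem}

\begin{proof}
For any nilpotent group $\Gamma$, let $\Sigma(\Gamma)\subseteq\Z\Gamma$ be the
multiplicative set generated by the $\rho_k(w)$. Call an element of a module
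\emph{torsion} if a member of $\Sigma(\Gamma)$ annihilates it. We show by induction
on the nilpotency class that $\Sigma(\Gamma)$ satisfies the left Ore condition. This
implies that torsion elements form submodules. The abelian case is clear.

Suppose that $\rho_k(w)x=0$. The subgroup $\Gamma_1=\langle w\rangle[\Gamma,\Gamma]$
has smaller class and contains all conjugates of $w$. So each $gx$ is torsion for
$\Gamma_1$, and by induction all elements of $\Z\Gamma x$ are torsion. Suppose next
that $\sigma\rho_k(w)x=0$ with $\sigma\in\Sigma(\Gamma)$. By induction on the number
of factors, $\rho_k(w)x$ generates a submodule of torsion elements. Applying the
previous case to the quotient by this submodule, we again find that all elements of
$\Z\Gamma x$ are torsion. For $x=1$ in $\Z\Gamma/\Z\Gamma\sigma$, this is the Ore
condition.

If $\Gamma$ is uniquely $S$-divisible, each $w$ has infinite order or order prime to
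$k$, so $\rho_k(w)$ is not a zero divisor. Thus the ring of left fractions
$\Lambda=\Sigma(\Gamma)^{-1}\Z\Gamma$ exists. The functor
$\Lambda\otimes_{\Z\Gamma}-$ is exact, and the kernel of
$W\to\Lambda\otimes_{\Z\Gamma}W$ is the torsion submodule \cite[Section~10]{Lam},
which is zero. Embed $\Lambda\otimes_{\Z\Gamma}W$ in an injective $\Lambda$-module.
This module is local. It remains injective over each subgroup, because restriction
has an exact left adjoint.
\end{proof}

\begin{thm}\label{thm:fg}
Let $X$ be pointed and connected, with finitely generated nilpotent fundamental
group $G$. Then $X\to LX$ localizes all homotopy groups if and only if every element
of $G$ acts tamely on $\pi_n(X)_S$ for all $n\ge2$.
\end{thm}

\begin{proof}
One direction is Corollary~\ref{cor:nilpotent}. For the other, we may assume that
$S\ne\{1\}$. By the same corollary, $\Gamma=G_S$ is nilpotent of finite Hirsch length
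and $LBG=B\Gamma$. So $L$ localizes the homotopy groups of $X\to BG$.

We argue by induction on $n$. By Propositions~\ref{prop:criteria}(1)
and~\ref{prop:der}, $M=\pi_n(X)_S$ is a local $\Gamma$-module with the following
property:
\begin{equation}\label{eq:rigid}
\text{every $G$-map from $M$ to a local $\Gamma$-module is a $\Gamma$-map.}
\end{equation}
Indeed, for such a map $\phi$, the derivation $w\mapsto w\phi-\phi$ vanishes on $G$,
and hence on $\Gamma$. From now on we replace $G$ by its image in $\Gamma$.

Let $T$ consist of the $m\in M$ such that, for every $w\in\Gamma$, some $(w^r-1)^e$
annihilates $m$. This is an $R\Gamma$-submodule. By Lemma~\ref{lem:tame}(2) and (1),
$\Gamma$ acts on it by tame automorphisms and it is local. We must show that $T=M$.
If not, replace $M$ by $M/T$, which is nonzero, is local and satisfies
\eqref{eq:rigid}. For an element $v$ of any $\Gamma$-module, put
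\[ \Per(v)=\{w\in\Gamma\mid w^rv=v\text{ for some }r\ge1\}. \]
This is an isolated subgroup. After the replacement, $\Per(v)\ne\Gamma$ for all
nonzero $v\in M$.

Choose $H$ maximal among the subgroups $\Per(v)$ with $0\ne v\in M$, and let $N$ be
its normalizer. Then $V=\{v\in M\mid\Per(v)\supseteq H\}$ is a nonzero $N$-submodule,
and $\Per(v)=H$ for all nonzero $v\in V$. For any subgroup $N'$ with
$H\subseteq N'\subseteq N$, the module $\Z\Gamma\otimes_{N'}V$ is a direct sum indexed
by the cosets $gN'$, and
\begin{equation}\label{eq:support}
\text{if $\xi$ has a nonzero component at $gN'$, then }
g^{-1}\Per(\xi)\,g\subseteq H .
\end{equation}
To see this, note that for $w\in\Per(\xi)$, some positive power of $w$ fixes each of
the finitely many components of $\xi$. So a power of $g^{-1}wg$ fixes a nonzero
element of $V$.

We claim that $\Z\Gamma\otimes_NV\to M$ is injective. The argument is in the style of
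Clifford theory. Choose a chain $N=N_0\lhd N_1\lhd\dots\lhd N_c=\Gamma$ and put
$U_j=\Z N_j\otimes_NV$. It suffices to prove that every nonzero $N_j$-submodule of
$U_j$ contains a nonzero element of $V$. This is clear for $j=0$. Assume it for $j$,
and let $K$ be a nonzero $N_{j+1}$-submodule of $U_{j+1}=\bigoplus gU_j$. Each summand
is $N_j$-invariant. Take $0\ne\xi\in K$ with as few nonzero components in this sum as
possible. After translating $\xi$ and then multiplying by an element of $\Z N_j$, we
may assume that its component in $U_j$ is a nonzero $v\in V$. Given $h\in H$, choose
$r$ with $h^rv=v$. Then $(h^r-1)\xi$ has fewer components than $\xi$, so it is zero.
Hence $H\subseteq\Per(\xi)$. By \eqref{eq:support}, each coset $gN$ in the support of
$\xi$ satisfies $g^{-1}Hg\subseteq H$. Comparing Hirsch lengths gives equality, so
$g\in N$. Thus $\xi\in V$, which proves the claim.

Now put $N'=(N\cap G)H$ and $W=\Z\Gamma\otimes_{N'}V$. Suppose that $\rho_k(w)\xi=0$
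in $W$, with $k\in S$. Then $w^k\xi=\xi$. By \eqref{eq:support}, $w$ preserves each
summand in the support of $\xi$, and acts on it as an element of $H$ acts on $V$.
Since $M$ is local, it follows that $\xi=0$. So Lemma~\ref{lem:ore} embeds $W$ in a
local module $A$ that is injective over $\Z G$.

By the claim, $\Z G\otimes_{N\cap G}V$ is a $G$-submodule of $M$. Its natural map to
$W\subseteq A$ therefore extends to a $G$-map $\phi:M\to A$. By \eqref{eq:rigid}, for
$u\in N$ and $0\ne v\in V$ we have
\[ 1\otimes uv=\phi(uv)=u\phi(v)=u\otimes v\qquad\text{in }W. \]
This forces $u\in N'$. So $N=N'$, and $N/H$ is finitely generated. It is also
nontrivial, nilpotent and torsion-free, so it maps onto $\Z$. But $N$ is isolated in
$\Gamma$, so all of its elements have $k$-th roots in $N$ for $k\in S$. As
$S\neq\{1\}$, this is a contradiction.
\end{proof}

\subsection{Homotopy modules do not decide the general case}

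We end by showing that neither the pullbacks in Theorem~\ref{thm:main} nor the finite
generation in Theorem~\ref{thm:fg} can be removed, even if tameness is replaced by
some other condition on the modules. We work with ordinary spaces and let $S$ consist
of all positive integers. A connected space is then local if and only if its
fundamental group is uniquely divisible and its higher homotopy groups are local
modules (\cite{CP}; see also \cite[Proposition~2.1]{Iv}).

\begin{prop}
There are connected spaces $X$ and $X'$ with fundamental group $G=\Z\times\Q$, and
with $\pi_n(X)\cong\pi_n(X')$ as $G$-modules for all $n\geq 2$, such that $L$
localizes all homotopy groups of $X$ but not all those of $X'$.
\end{prop}

\begin{proof}
We have $G_S=\Q^2$. Let $M_1$ and $M_2$ be copies of the real algebraic numbers, with
$(x,y)\in\Q^2$ acting by $2^{x+y}$ and by $3^y$ respectively. Let $P_i\to BG_S$ be the
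total space of the family $K(M_i,2)$. Glue $P_1$ and $P_2$ along their base sections
to obtain $P$. Let $X_i$ and $X$ be the pullbacks of $P_i$ and $P$ to $BG$.

We claim that $X\to P$ is a localization. The group $G$ is the product of
$0\times\Q$ with an infinite cyclic group acting trivially on $M_i$. So $X_i\to P_i$
is the product of a fixed space with $\Sph^1\to B\Q$, and is an $L$-equivalence. The
same holds for $BG\to BG_S$, and hence for the map of pushouts $X\to P$.

The universal cover of $P$ is the rational space $K(M_1,2)\vee K(M_2,2)$. Its homotopy
Lie algebra is the free product of the abelian Lie algebras $M_1$ and $M_2$ \cite{Q}.
So $\pi_3(P)=M_1\otimes M_2$, and each $\pi_n(P)$ is a quotient of a sum of modules
$M_1^{\otimes a}\otimes M_2^{\otimes b}$. On such a module, $(x,y)$ acts locally
finitely, and its complex eigenvalues have modulus $2^{a(x+y)}3^{by}$. If this modulus
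is $1$, then $a(x+y)=by=0$ and the action is trivial. So no root of unity other than
$1$ is an eigenvalue on $\pi_n(P)$, and $\pi_n(P)$ is local. This proves the claim. As
$\pi_n(X)=\pi_n(P)$ is rational for $n\ge2$, all homotopy groups of $X$ are localized.

Let $X'\to BG$ be the fiberwise product of the families $K(\pi_n(X),n)$ for $n\ge2$.
Let $A=\C$, with $(x,y)$ acting by $2^{x+y}3^ye^{2\pi ix}$. This number has modulus $1$
only when $x=y=0$, so $A$ is local. Multiplication $M_1\otimes M_2\to A$ is a $G$-map
with nonzero real image. It is realized on $\pi_3$ by a pointed map from $X'$ to the
total space of $K(A,3)$ over $BG_S$, inducing $G\to G_S$ on $\pi_1$. The target is
local, so this map extends over $LX'$. If $\pi_3(X')\to\pi_3(LX')$ were an isomorphism,
the image of $M_1\otimes M_2$ in $A$ would be invariant under $G_S$. But $(1/4,0)$ acts
by $2^{1/4}i$, so it is not.
\end{proof}

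\begin{thebibliography}{99}

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and
localizations}, Lecture Notes in Mathematics 304, Springer, 1972.

\bibitem{BDR} U. Buchholtz, F. van Doorn and E. Rijke, \emph{Higher groups in homotopy
type theory}, Proceedings of LICS 2018.

\bibitem{CP} C. Casacuberta and G. Peschke, \emph{Localizing with respect to self-maps
of the circle}, Trans. Amer. Math. Soc. 339 (1993), 117--140.

\bibitem{CORS} J.~D. Christensen, M. Opie, E. Rijke and L. Scoccola,
\emph{Localization in homotopy type theory}, Higher Structures 4 (2020);
arXiv:1807.04155.

\bibitem{FS} E. Dror Farjoun and J. Scherer, \emph{Conditionally flat functors on
spaces and groups}, arXiv:1309.0686.

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent
groups and spaces}, North-Holland, 1975.

\bibitem{Iv} S.~O. Ivanov, \emph{Baumslag rationalization of spaces}, arXiv:2110.02570.

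\bibitem{Lam} T.~Y. Lam, \emph{Lectures on modules and rings}, Springer, 1999.

\bibitem{LR} J.~C. Lennox and D.~J.~S. Robinson, \emph{The theory of infinite soluble
groups}, Oxford University Press, 2004.

\bibitem{Q} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969),
205--295.

\bibitem{Rezk} C. Rezk, \emph{Fibrations and homotopy colimits of simplicial sheaves},
arXiv:math/9811038.

\bibitem{RSS} E. Rijke, M. Shulman and B. Spitters, \emph{Modalities in homotopy type
theory}, Log. Methods Comput. Sci. 16 (2020).

\bibitem{Sco} L. Scoccola, \emph{Nilpotent types and fracture squares in homotopy type
theory}, Math. Structures Comput. Sci. 30 (2020); arXiv:1903.03245.

\bibitem{Shu} M. Shulman, \emph{All $(\infty,1)$-toposes have strict univalent
universes}, arXiv:1904.07004.

\bibitem{SDR} K. Sojakova, F. van Doorn and E. Rijke, \emph{Sequential colimits in
homotopy type theory}, Proceedings of LICS 2020.

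\bibitem{HoTT} The Univalent Foundations Program, \emph{Homotopy type theory: univalent
foundations of mathematics}, Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
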